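\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[parfill]{parskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Weyl}{\widehat{A_n(R)}}
\DeclareMathOperator{\tr}{tr}

\title{The Metaplectic Representation is Faithful: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of the theorem of Chang, Hellsten,
Marcos Losada and Novac that the metaplectic representation is faithful over the
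Iwasawa algebra of $G=\exp(p\,\mathfrak{sp}_{2n}(\Z_p))$. Evaluating a Gaussian at
a suitable point reduces the theorem to $p$-adic Weierstrass approximation in one
variable. The method also applies to highest weight modules in every type.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and a finite extension $K$ of $\Q_p$ with ring of integers
$R$. The Iwasawa algebra of a uniform pro-$p$ group $G$ is $KG\coloneqq RG\otimes_RK$,
where $RG\coloneqq\varprojlim R[G/N]$ and $N$ runs over the open normal subgroups.
It is expected to have very few prime ideals when the Lie algebra of $G$ is simple;
see \cite[\S1.1]{AW} and \cite[Conjecture 1.1]{CHMN}.

\begin{conjecture}
If $G$ is uniform and almost simple, then $0$ is the only prime ideal of infinite
codimension in $KG$.
\end{conjecture}

As evidence, Ardakov and Wadsley showed that Verma modules are faithful \cite{AW}.
Mann extended this to generalised Verma modules \cite{M22} and, under restrictions
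on $p$ and $K$, proved the conjecture for split groups of types $A$ and $D$; see
\cite{M24} and its references. In type $C$, Chang, Hellsten, Marcos Losada and Novac
proved the following \cite[Theorem 1.2]{CHMN}. The notation is recalled in
Section~\ref{sec:def}.

\begin{theorem}\label{thm:main}
For $G=\exp(p\,\mathfrak{sp}_{2n}(\Z_p))$, the metaplectic representation
$\rho:KG\to\Weyl_K$ has zero kernel.
\end{theorem}

Their proof, the only earlier one we know, builds up faithfulness one subalgebra at
a time. It uses a Gluing Lemma in six places, two inductions along chains of
subalgebras, partial Fourier transforms, and the injectivity of a multiplication map
\cite[Theorem 3.2]{AW}. Our proof uses none of these. We regard $\zeta\in RG$ as a
bounded measure on $G$ and test it against the powers of a single function.

\begin{proposition}[Moment Lemma]\label{prop:moment}
Let $G$ be a profinite group and $L/K$ a finite extension. Let $q:G\to L$ and
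$\phi:G\to L^\times$ be continuous, with $q$ injective. If $\zeta\in RG$ satisfies
$\int\phi\,q^k\,d\zeta=0$ for all $k\in\N_0$, then $\zeta=0$.
\end{proposition}

The freedom to enlarge $L$ is what makes this useful: once $[L:\Q_p]$ is large, a
single copy of $L$ has room for all the coordinates of $G$. We prove the lemma in
Section~\ref{sec:moment}, and deduce Theorem~\ref{thm:main} in three steps.
\begin{itemize}
\item In Section~\ref{sec:gauss} we compute that $g\in G$ sends $e^{u^TX}$ to
$\phi(g)e^{q_g(u,X)}$, where $q_g$ is a quadratic form over $\Q_p$ which determines $g$.
\item In Section~\ref{sec:point} we write down a point $(u,z)\in L^{2n}$ at which
distinct quadratic forms over $\Q_p$ take distinct values, so that
$q(g)\coloneqq q_g(u,z)$ is injective.
\item In Section~\ref{sec:final} we rescale $(u,z)$ to see that all the moments
$\int\phi\,q^k\,d\zeta$ vanish when $\rho(\zeta)=0$.
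\end{itemize}

The ingredients are classical, and our contribution is to combine them. The Moment
Lemma is the dual form of the approximation theorem of Dieudonn\'e and Kaplansky
\cite{D,K}, whose short proof we include. Testing distributions against functions of
one $L$-valued variable is familiar from $p$-adic Fourier theory \cite{ST}. The first
step is a $p$-adic version of the Gaussian kernel of the real metaplectic
representation \cite[Chapter 4]{F}, and the second is Kronecker substitution.

Section~\ref{sec:hw} is not needed for Theorem~\ref{thm:main}. There we use the Moment
Lemma once more to prove an extension anticipated in the introduction of \cite{CHMN};
compare \cite[Question B]{AW}.

\begin{theorem}\label{thm:hw}
Let $\g$ be the Lie algebra of a simply connected Chevalley group over $\Z_p$ with
irreducible root system, $\h$ its standard Cartan subalgebra, and $G=\exp(p\g)$. Let
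$M\ne0$ be a highest weight module over $K$ whose highest weight $\lambda:\h\to R$ is
not dominant integral. Then its completion $\widehat M$ is a faithful $KG$-module.
\end{theorem}

\section{Defining the Metaplectic Representation}\label{sec:def}

We recall the objects in Theorem~\ref{thm:main}, with the conventions of
\cite[\S2]{CHMN}. For $n\ge1$, put $\g\coloneqq\mathfrak{sp}_{2n}(\Z_p)$ and
$G\coloneqq\exp(p\g)=\mathrm{Sp}_{2n}(\Z_p)\cap(I+pM_{2n}(\Z_p))$. Let $\Weyl$ be the
$p$-adic completion of the Weyl algebra over $R$ on
$x_1,\dots,x_n,\partial_1,\dots,\partial_n$, and let $\Weyl_K\coloneqq\Weyl\otimes_RK$.
On $\g$, the metaplectic representation is the Lie algebra homomorphism
\begin{equation}\label{eq:rho}
\rho\begin{bmatrix}a&b\\c&-a^T\end{bmatrix}
=-\frac12\tr a-\sum_{i,j}a_{ij}x_j\partial_i
+\frac12\sum_{i,j}b_{ij}\partial_i\partial_j-\frac12\sum_{i,j}c_{ij}x_ix_j,
\end{equation}
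where $a,b,c\in M_n(\Z_p)$ and $b,c$ are symmetric.

As $p$ is odd, the numbers $p^k/k!$ with $k\ge1$ lie in $p\Z_p$ and tend to $0$. Hence
$\rho(\exp\xi)\coloneqq e^{\rho(\xi)}$ converges for $\xi\in p\g$, and it defines a
homomorphism $G\to\Weyl^\times$ by the Campbell--Hausdorff formula. Modulo $p^m$ this
homomorphism is trivial on the open subgroup $\exp(p^m\g)$, so it extends uniquely to
a continuous $R$-algebra map $RG\to\Weyl$. Inverting $p$ gives $\rho:KG\to\Weyl_K$. In
\cite{CHMN} this map is defined by passing through the affinoid enveloping algebra.
The two definitions agree on $G$, and hence on $KG$ by linearity and continuity.

Throughout, $L$ denotes a finite extension of $K$ and $\OO$ its ring of integers. The
ring $\Weyl$ acts on the Tate algebra $L\langle X\rangle=L\langle X_1,\dots,X_n\rangle$
by $L$-linear operators of norm at most $1$, with $x_i$ acting as multiplication by
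$X_i$ and $\partial_i$ as $\partial/\partial X_i$. We treat $X$ as a column vector.

\section{The Moment Lemma}\label{sec:moment}

In this section $G$ is any profinite group, and $C(G,L)$ is the algebra of continuous
functions $G\to L$ with the supremum norm. For $\zeta\in RG$, let $\zeta(xN)\in R$ be
the coefficient of $xN$ in the image of $\zeta$ in $R[G/N]$. As usual, for
$F\in C(G,L)$ we put
\[
\int F\,d\zeta\coloneqq\lim_N\sum_x\zeta(xN)F(x),
\]
where $x$ runs over coset representatives for $N$. The limit exists because $F$ is
uniformly continuous. It is $L$-linear in $F$ and satisfies $|\int F\,d\zeta|\le\|F\|$.
Since $\sum_x\zeta(xN)x$ tends to $\zeta$ in $RG$, every continuous $R$-linear map
$\ell:RG\to L$ satisfies
\begin{equation}\label{eq:int}
\ell(\zeta)=\int\ell(g)\,d\zeta(g).
\end{equation}

\begin{lemma}[Dieudonn\'e, Kaplansky]\label{lem:dense}
If $q:G\to L$ is continuous and injective, then $L[q]$ is dense in $C(G,L)$.
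\end{lemma}

\begin{proof}
After scaling we may assume $q(G)\subseteq\OO$. Let $\mathcal A$ be the closure of
$L[q]$, let $\pi$ be a uniformiser of $L$, and let $r=|\OO/\pi\OO|$. If
$F\in\mathcal A$ takes values in $\OO$, then $F^{(r-1)p^m}$ is congruent modulo
$\pi^{m+1}$ to the indicator function of $\{|F|=1\}$. So this indicator lies in
$\mathcal A$.

Fix $y\in\OO$ and let $E_s$ be the indicator of $q^{-1}(y+\pi^s\OO)$, so that $E_0=1$.
If $E_s\in\mathcal A$, then taking $F=\pi^{-s}(q-y)E_s$ gives
$E_s-E_{s+1}\in\mathcal A$. Hence every $E_s$ lies in $\mathcal A$. Finally, $G$ is
compact and $q$ is injective, so any element of $C(G,L)$ is a uniformly continuous
function of $q$. It is therefore a uniform limit of linear combinations of such
indicators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
The continuous functional $F\mapsto\int\phi F\,d\zeta$ vanishes on $L[q]$, and so on
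$C(G,L)$ by Lemma~\ref{lem:dense}. Taking $F=\phi^{-1}\mathbf 1_{xN}$ gives
$\zeta(xN)=0$ for all $x$ and $N$.
\end{proof}

\section{Faithfulness of the Metaplectic Representation}

We return to $G=\exp(p\,\mathfrak{sp}_{2n}(\Z_p))$.

\subsection{The Action on Exponentials}\label{sec:gauss}

Let $g=\left[\begin{smallmatrix}A&P\\Q&S\end{smallmatrix}\right]\in G$. Then
$A\in I+pM_n(\Z_p)$ is invertible, and we put $B\coloneqq A^{-1}P$ and
$C\coloneqq QA^{-1}$, both in $pM_n(\Z_p)$. The symplectic relations $AP^T=PA^T$,
$A^TQ=Q^TA$ and $A^TS-Q^TP=I$ show that $B$ and $C$ are symmetric and that
$S=A^{-T}+CAB$. Thus
\begin{equation}\label{eq:factor}
g=\begin{bmatrix}I&0\\C&I\end{bmatrix}
\begin{bmatrix}A&0\\0&A^{-T}\end{bmatrix}
\begin{bmatrix}I&B\\0&I\end{bmatrix}
=\exp\begin{bmatrix}0&0\\C&0\end{bmatrix}
\exp\begin{bmatrix}a&0\\0&-a^T\end{bmatrix}
\exp\begin{bmatrix}0&B\\0&0\end{bmatrix},
\end{equation}
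where $a\coloneqq\log A\in pM_n(\Z_p)$. Define
\[
\phi(g)\coloneqq e^{-\frac12\tr a}\in\Z_p^\times,\qquad
q_g(Y,X)\coloneqq\tfrac12Y^TBY+Y^TA^{-1}X-\tfrac12X^TCX.
\]
Both depend continuously on $g$. The quadratic form $q_g$ in $2n$ variables has
coefficients in $\Z_p$. It determines $A$, $B$ and $C$, and therefore $g$.

\begin{lemma}\label{lem:gauss}
For $g\in G$ and $u\in p\OO^n$ we have $\rho(g)\,e^{u^TX}=\phi(g)\,e^{q_g(u,X)}$ in
$L\langle X\rangle$.
\end{lemma}

\begin{proof}
We apply the three factors of \eqref{eq:factor} in turn, using \eqref{eq:rho}. Since
$\partial_ie^{u^TX}=u_ie^{u^TX}$, the right factor multiplies $e^{u^TX}$ by the scalar
$e^{u^TBu/2}$. The middle factor acts as $\phi(g)e^D$, where
$D=-\sum a_{ij}x_j\partial_i$ is a derivation with $DX=-aX$. So $e^D$ is the continuous
algebra endomorphism which substitutes $e^{-a}X=A^{-1}X$ for $X$. The left factor is
multiplication by $e^{-X^TCX/2}$.
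\end{proof}

\subsection{A Separating Point}\label{sec:point}

\begin{lemma}\label{lem:point}
There are a finite extension $L/K$ and $u,z\in p\OO^n$ such that $g\mapsto q_g(u,z)$
is injective on $G$.
\end{lemma}

\begin{proof}
Let $m=2^{2n+1}$, choose $\theta$ with $\theta^m=p$, and let $L=K(\theta)$. By
Eisenstein's criterion, $\theta,\theta^2,\dots,\theta^m$ are linearly independent over
$\Q_p$. Put $(u,z)=(w_1,\dots,w_{2n})$ with $w_i=p\theta^{2^i}$. The integers $2^i+2^j$
for $1\le i\le j\le2n$ are distinct and at most $m$, so the products $w_iw_j$ with
$i\le j$ are linearly independent over $\Q_p$. Hence the value $q_g(u,z)$ determines
the coefficients of $q_g$, and these determine $g$.
\end{proof}

\subsection{Vanishing of the Moments}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\rho(\zeta)=0$. Multiplying by a power of $p$, we may assume $\zeta\in RG$.
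Take $L,u,z$ from Lemma~\ref{lem:point} and put $q(g)\coloneqq q_g(u,z)\in p\OO$. For
$t\in\Z_p$, consider the continuous $R$-linear map
\[
\ell_t:RG\to L,\qquad\ell_t(\eta)\coloneqq\bigl(\rho(\eta)\,e^{tu^TX}\bigr)\big|_{X=tz}.
\]
Lemma~\ref{lem:gauss} gives $\ell_t(g)=\phi(g)e^{q_g(tu,tz)}=\phi(g)e^{t^2q(g)}$ for
$g\in G$. The exponential series converges uniformly on $G$, so by \eqref{eq:int},
\[
0=\ell_t(\zeta)=\sum_{k\ge0}\frac{t^{2k}}{k!}\int\phi\,q^k\,d\zeta
\qquad\text{for all }t\in\Z_p.
\]
A convergent power series which vanishes on $\Z_p$ is zero. Hence
$\int\phi\,q^k\,d\zeta=0$ for all $k$, and $\zeta=0$ by Proposition~\ref{prop:moment}.
\end{proof}

We only used that $\zeta$ kills $L\langle X\rangle=L\otimes_KK\langle X\rangle$, so the
proof also shows directly that $K\langle X\rangle$ is a faithful $KG$-module.

\section{Highest Weight Modules}\label{sec:hw}

Now let $\G$ be the Chevalley group of Theorem~\ref{thm:hw}, with Chevalley root
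vectors $e_\beta,f_\beta$ and coroots $h_\beta$ for $\beta>0$. Let $v$ be a highest
weight vector generating $M$. The module $\widehat M$ is obtained by $p$-adically
completing the lattice $U(\g\otimes R)v$ and inverting $p$. Let $v^*:M\to K$ take the
coefficient of $v$ in the weight decomposition. Since $\lambda(\h)\subseteq R$, it maps
the lattice into $R$, and so it extends to a continuous $L$-linear functional on
$L\otimes_K\widehat M$.

We use the standard description of the big cell \cite[II.1.9]{J}: multiplying the
negative root groups, the torus and the positive root groups identifies a product of
copies of $\mathbb G_a$ and $\mathbb G_m$ with a dense open subscheme of $\G$. We write
points of $\mathbb G_a$ as $t$ and points of $\mathbb G_m$ as $1+t$, and use the $t$ as
coordinates. The congruence kernel
\[
G_L\coloneqq\ker\bigl(\G(\OO)\to\G(\OO/p\OO)\bigr)=\exp(p\,\g\otimes\OO)
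\]
consists of the points of the big cell with all coordinates in $p\OO$. It contains $G$
and acts on $L\otimes_K\widehat M$ by exponential series.

Fix a simple root $\alpha$ with $\lambda(h_\alpha)\notin\N_0$, and let $s$ be the
coordinate belonging to $e_\alpha$. The following takes the place of
Lemma~\ref{lem:point}.

\begin{lemma}\label{lem:translate}
There are a finite extension $L/K$ and $a,b\in G_L$ such that $g\mapsto s(agb)$ is
injective on $G$.
\end{lemma}

\begin{proof}
As $s$ is a rational function, we can write $s=s_1/s_0$ with $s_0,s_1\in\Q_p[\G]$. For
distinct $g,g'\in G$, define a regular function on $\G\times\G$ over $\Q_p$ by
\[
P_{g,g'}(a,b)\coloneqq s_1(agb)\,s_0(ag'b)-s_1(ag'b)\,s_0(agb).
\]
If it were zero, $s$ would be invariant under right translation by every conjugate
$b^{-1}g^{-1}g'b$. Since $G$ is torsion-free, $g^{-1}g'$ lies outside the finite centre
of the almost simple group $\G(\overline{\Q}_p)$, so its conjugates generate that group.
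Then the coordinate $s$ would be constant, which is absurd. So $P_{g,g'}\ne0$.

Comultiplication expresses $s_i(agb)$ as a finite sum of products
$\psi_1(a)\psi_2(g)\psi_3(b)$ with $\psi_j\in\Q_p[\G]$. Hence all the $P_{g,g'}$ lie in
one finite-dimensional $\Q_p$-vector space. Let $t_0,\dots,t_{d-1}$ be the coordinates
on the product of two big cells. After clearing a common denominator, a product of
factors $1+t_i$, each $P_{g,g'}$ becomes a non-zero polynomial over $\Q_p$ of degree
less than some fixed $m$ in each variable. Let $L=K(\theta)$ with $\theta^{m^d}=p$, and
let $(a,b)\in G_L\times G_L$ be the point $t_i=p\theta^{m^i}$. The monomials in question
become non-zero rational multiples of distinct powers $\theta^k$ with $0\le k<m^d$,
which are linearly independent over $\Q_p$. So $P_{g,g'}(a,b)\ne0$, and hence
$s(agb)\ne s(ag'b)$, whenever $g\ne g'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hw}]
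Take $L,a,b$ from Lemma~\ref{lem:translate}. Each $x\in G_L$ factors as
\[
x=\prod_{\beta>0}\exp(t_{-\beta}f_\beta)\cdot\exp(h)\cdot
\prod_{\beta>0}\exp(t_\beta e_\beta),
\]
with $h\in p\,\h\otimes\OO$ and $t_\alpha=s(x)$. Put $\chi(x)\coloneqq e^{\lambda(h)}$.
The first factor leaves $v^*$ unchanged and the second multiplies it by $\chi(x)$.
Since $\alpha$ is simple, the only monomial in the $e_\beta$ of weight $k\alpha$ is
$e_\alpha^k$. Therefore
\[
v^*(xf_\alpha^kv)=\chi(x)\frac{s(x)^k}{k!}\,v^*(e_\alpha^kf_\alpha^kv)
=c_k\,\chi(x)s(x)^k,\qquad
c_k\coloneqq\prod_{i=0}^{k-1}(\lambda(h_\alpha)-i)\ne0.
\]
If $\zeta\in RG$ kills $\widehat M$, then \eqref{eq:int} gives
\[
0=v^*(a\zeta bf_\alpha^kv)=c_k\int\chi(agb)\,s(agb)^k\,d\zeta(g)
\qquad\text{for all }k\in\N_0.
\]
So $\zeta=0$ by Proposition~\ref{prop:moment}, applied with $\phi(g)=\chi(agb)$ and
$q(g)=s(agb)$.
\end{proof}

\end{document}
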